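\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{prop}[theorem]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\angbra}[1]{\left\langle #1 \right\rangle}

\numberwithin{equation}{section}

\title{Short minimal codes and strong blocking sets\\ via random pairs of vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
H\'eger and Nagy proved that the shortest minimal code of dimension $k$ over the field of order $q$ has length at most linear in $k$ and in $q$, by showing that few random lines form a strong blocking set. We give a short, self-contained proof of their theorem, with the same constants, for every $q$ and every $k\geq 2$. We draw pairs of vectors instead of lines, and allow a pair to be dependent. This replaces all enumeration of lines by one question: how likely is a random vector of $\F_q^2$ to be a multiple of another? For $q>2$ the answer also gives the later, asymptotically stronger bound of Bishnoi, D'haeseleer, Gijswijt and Potukuchi. The method extends to multifold strong blocking sets, and hence to saturating sets and covering codes.
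\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $\F_q$ be the field of order $q$. By an $[n,k]_q$ code we mean a $k$-dimensional subspace of $\F_q^n$. The \emph{support} $\sigma(c)$ of a codeword $c$ is the set of positions where $c$ is nonzero.

\begin{defi}[Minimal codes]
A linear code is \emph{minimal} if $\sigma(c')\not\subseteq\sigma(c)$ for any two linearly independent codewords $c,c'$. We write $m(k,q)$ for the least $n$ such that a minimal $[n,k]_q$ code exists.
\end{defi}

As $m(1,q)=1$, we always assume $k\geq2$. Alfarano, Borello, Neri and Ravagnani \cite{ABNR} showed that $m(k,q)\geq(k-1)(q+1)$, while Chabanne, Cohen and Patey \cite{CCP} had found an upper bound of order $kq\ln q$. The logarithmic factor was removed by H\'eger and Nagy, whose main result is the following.

\begin{theorem}[H\'eger, Nagy \cite{HN}, Theorem 1.5]\label{main}
If $q>2$, then
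\begin{equation}\label{eq:main}
m(k,q)\leq\left\lceil\frac{2(k-1)}{1+\frac{1}{(q+1)^2\ln q}}\right\rceil(q+1).
\end{equation}
In the binary case,
\begin{equation}\label{eq:binary}
m(k,2)\leq\frac{2k-1}{\log_2(4/3)}.
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof of this theorem and of the geometric statement behind it. The latter concerns $\PG(N,q)$, the projective space of dimension $N=k-1$ over $\F_q$.

\begin{defi}[Strong blocking sets, higgledy-piggledy lines]
A point set $S$ of $\PG(N,q)$ is a \emph{strong} (or \emph{cutting}) \emph{blocking set} if every hyperplane $H$ is spanned by $S\cap H$ \cite{DGMP}. A set of lines is \emph{higgledy-piggledy} if its union is a strong blocking set \cite{FS}.
\end{defi}

Strong blocking sets are the geometric counterparts of minimal codes \cite{ABNgeom,TQLZ}. In particular, \eqref{eq:main} is a consequence of the next result.

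\begin{theorem}[H\'eger, Nagy \cite{HN}, Theorem 4.1]\label{lines}
For $N\geq1$, the space $\PG(N,q)$ has a higgledy-piggledy set of at most $m$ lines, where
\[
m=\left\lceil\frac{2N}{1+\frac{1}{(q+1)^2\ln q}}\right\rceil\ \text{ if } q>2,
\qquad m=\lceil1.95N\rceil\ \text{ if } q=2.
\]
\end{theorem}

The proof in \cite{HN} takes uniformly random lines. It separates two kinds of failure according to the dimension of a subspace meeting all the lines, treats one of them by conditioning, and relies on an appendix of estimates for Gaussian binomial coefficients. A simpler analysis, with a better coefficient of $k$, was found later.

\begin{theorem}[Bishnoi, D'haeseleer, Gijswijt, Potukuchi \cite{BDGP}, Theorem 1.3]\label{BDGP}
Put
\begin{equation}\label{eq:beta}
\beta=\frac{q^3-q+1}{q^4}.
\end{equation}
Then $m(k,q)\leq\dfrac{2k}{\log_q(1/\beta)}\,(q+1)$.
\end{theorem}

Their argument needs only one kind of failure. It passes to affine blocking sets, expresses the number of $2$-dimensional subspaces avoiding an affine subspace of codimension $2$ through Gaussian binomials, and bounds the proportion of these subspaces by $\beta$. Alfarano, Borello and Neri \cite{ABNouter} obtained essentially the same bound by field reduction from $\F_{q^2}$ for even $k$, and by projection for odd $k$. As stated, these bounds do not imply \eqref{eq:main} when $q$ is large compared to $k$. For explicit constructions, which we do not consider, see \cite{ABDN,BK,Chen}.

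We keep the first moment method of \cite{HN,BDGP}, but change what is sampled. We choose two random vectors and do \emph{not} require them to span a line. The values of two independent linear forms at these vectors are then four independent uniform field elements, so the ambient space drops out of the calculation. The number $\beta$ appears as an exact probability: it is the chance that a random vector of $\F_q^2$ is a multiple of another one. No Gaussian binomials, affine blocking sets or extension fields are needed, and for $q>2$ one computation covers all $k$.

Let us record the sources of the other ingredients. Using random lines is the idea of \cite{HN}. The closest earlier proof is that of \cite{BDGP}, with which ours shares the single union bound and the constant $\beta$. The proportionality condition in our proof is the one defining the outer minimal codewords of \cite{ABNouter}. Alfarano and Le Meur \cite{AL} extended that theory to additive codes, where subspaces of smaller dimension are admitted, and proved an existence result in that setting. In coding terms, we concatenate a random additive code with the $[q+1,2]_q$ simplex code; for $q=3$ this is a linear version of the construction of K\"orner and Marton \cite{KM}, a connection noted in \cite{BDGP}. The use of random points for $q=2$ goes back to Koml\'os, see \cite{Miklos}.

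Section \ref{sec:prelim} reduces the problem to blocking a family of flags. Theorems \ref{main} and \ref{lines} are proved in Section \ref{sec:prob} for $q>2$ and in Section \ref{sec:binary} for $q=2$; these three sections use no result from the literature. Section \ref{sec:cov}, which is not needed for the main theorem, applies the same argument to saturating sets and covering codes.

\section{Preliminaries}\label{sec:prelim}

Let $N\geq1$. For vectors $a_1,\ldots,a_s\in\F_q^{N+1}$, we denote by $\angbra{a_1,\ldots,a_s}$ the subspace of $\PG(N,q)$ that they span; it is empty if all of them are zero.

\begin{defi}
A \emph{flag} is a pair $(H,\Lambda)$, where $H$ is a hyperplane of $\PG(N,q)$ and $\Lambda$ is a hyperplane of $H$ (so $\Lambda=\emptyset$ if $N=1$). A point set \emph{misses} this flag if it has no point in $H\setminus\Lambda$.
\end{defi}

In coordinates, the flags are the pairs
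\[
H=\{f=0\},\qquad \Lambda=\{f=g=0\},
\]
where $f$ and $g$ are linearly independent linear forms on $\F_q^{N+1}$. Choosing first $H$ and then $\Lambda$, we see that the number of flags is
\begin{equation}\label{eq:flags}
F=\frac{q^{N+1}-1}{q-1}\cdot\frac{q^{N}-1}{q-1}<\frac{q}{(q-1)^2}\,q^{2N}.
\end{equation}

The next observation is well known \cite{ABNgeom,HN,TQLZ}.

\begin{lemma}\label{code}
If a set $S$ of $n$ points of $\PG(N,q)$ misses no flag, then $S$ is a strong blocking set and $m(N+1,q)\leq n$.
\end{lemma}

\begin{proof}
For every hyperplane $H$, the set $S\cap H$ lies in no hyperplane of $H$, so it spans $H$. Let $x_1,\ldots,x_n$ represent the points of $S$, and consider the code of all words $c_f=(f(x_1),\ldots,f(x_n))$, where $f$ is a linear form. If $f$ and $g$ are independent, then $f(x_i)=0\neq g(x_i)$ for some $i$, that is, $\sigma(c_g)\not\subseteq\sigma(c_f)$. So the code is minimal. Every $g\neq0$ belongs to such a pair, hence $c_g\neq0$, and the code has dimension $N+1$.
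\end{proof}

\section{The probabilistic argument}\label{sec:prob}

\begin{prop}\label{pairs}
If $F\beta^m<1$, then $\PG(N,q)$ has a set of at most $m$ lines whose union misses no flag.
\end{prop}

\begin{proof}
Fix a flag, given by the forms $f$ and $g$, and choose $a,b\in\F_q^{N+1}$ independently and uniformly at random. The linear map $x\mapsto(f(x),g(x))$ is onto $\F_q^2$, so
\[
u=(f(a),f(b))\qquad\text{and}\qquad v=(g(a),g(b))
\]
are independent uniform random vectors of $\F_q^2$. The subspace $\angbra{a,b}$ misses the flag if and only if
\[
\lambda f(a)+\mu f(b)=0\ \Longrightarrow\ \lambda g(a)+\mu g(b)=0\qquad\text{for all }\lambda,\mu\in\F_q,
\]
that is, if and only if $v$ is a scalar multiple of $u$. A nonzero vector has $q$ multiples and the zero vector has one, so this happens with probability
\[
\left(1-\frac1{q^2}\right)\frac{q}{q^2}+\frac1{q^2}\cdot\frac1{q^2}=\beta.
\]

Now take $m$ such pairs $a_i,b_i$ independently. The expected number of flags missed by $\bigcup_i\angbra{a_i,b_i}$ is $F\beta^m<1$, so for some choice no flag is missed. Replace each $\angbra{a_i,b_i}$ by a line containing it.
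\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{lines} for $q>2$]
Put $\varepsilon=\frac{1}{(q+1)^2\ln q}$, so that $m=\lceil2N/(1+\varepsilon)\rceil$. Since $(q-1)(q+1)^2>q^3$, we have
\[
q\beta=1-\frac{q-1}{q^3}<1-\frac{1}{(q+1)^2}<e^{-1/(q+1)^2}=q^{-\varepsilon}.
\]
Hence $\beta^m<q^{-(1+\varepsilon)m}\leq q^{-2N}$, while $F<q^{2N}$ by \eqref{eq:flags}, as $q\geq3$. Proposition \ref{pairs} gives at most $m$ lines, with at most $m(q+1)$ points in total, whose union misses no flag. Both statements follow from Lemma \ref{code}.
\end{proof}

\begin{remark}
All we used about $m$ is that $\beta^m\leq q^{-2N}$. Thus for $q>2$ and all $k\geq2$,
\[
m(k,q)\leq\left\lceil\frac{2(k-1)}{\log_q(1/\beta)}\right\rceil(q+1).
\]
As $\beta>q^{-2}$, the ceiling is less than $2k/\log_q(1/\beta)$. So this inequality contains both \eqref{eq:main} and the case $q>2$ of Theorem \ref{BDGP}.
\end{remark}

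\section{Random points and lines in $\PG(N,2)$}\label{sec:binary}

For $q=2$, Inequality \eqref{eq:flags} reads $F<2^{2N+1}$. As in \cite{HN}, the bound on the length comes from random points. We add the last point by hand, a standard alteration, to obtain \eqref{eq:binary} without rounding up.

\begin{proof}[Proof of Theorem \ref{main} for $q=2$]
Let $\gamma=1/\log_2(4/3)$ and $n=\lceil2N\gamma\rceil$. Note that $\gamma>2$, because $(4/3)^2<2$. For a flag given by $f$ and $g$, a uniform random vector $a$ satisfies $(f(a),g(a))=(0,1)$ with probability $1/4$. Take $n$ independent uniform vectors. The expected number of flags missed by $\bigcup_i\angbra{a_i}$ is
\[
F\cdot(3/4)^n<2^{2N+1}\cdot2^{-2N}=2.
\]
So some set of at most $n$ points misses at most one flag $(H,\Lambda)$. If there is such a flag, add a point of $H\setminus\Lambda$. By Lemma \ref{code},
\[
m(k,2)\leq n+1<2N\gamma+2<(2N+1)\gamma=\frac{2k-1}{\log_2(4/3)}.\qedhere
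\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines} for $q=2$]
Here $\beta=7/16$ and $m=\lceil1.95N\rceil$. By Proposition \ref{pairs} and Lemma \ref{code}, it suffices to check that $F\beta^m<1$. If $N\geq4$, then $\log_2(16/7)>1.19$ gives $\beta^m<2^{-2.3N}<2^{-(2N+1)}$. If $N=1,2,3$, then $m=2N$ and $F=3,21,105$, respectively; thus $F<5^N$, while $\beta^2<1/5$.
\end{proof}

\section{Saturating sets and covering codes}\label{sec:cov}

\begin{defi}[\cite{DGMP}]
A point set $S$ of $\PG(N,q)$ is a \emph{$t$-fold strong blocking set} if every subspace $\Sigma$ of dimension $t-1$ is spanned by $S\cap\Sigma$. It is \emph{$\varrho$-saturating} if $\varrho$ is the least integer such that every point of the space lies in the span of $\varrho+1$ points of $S$. We write $s_q(N,\varrho)$ for the minimum size of a $\varrho$-saturating set.
\end{defi}

Both \cite{HN} and \cite{BDGP} construct $t$-fold strong blocking sets from random subspaces. The key estimate of the latter paper, \cite[Lemma 3.1]{BDGP}, is proved there in three cases with the help of the $q$-Vandermonde identity. With random vectors, its analogue takes a few lines. The resulting statement is essentially the projective form of \cite[Theorem 1.1]{BDGP} for $q>2$.

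\begin{theorem}\label{multifold}
Let $q>2$ and $2\leq t\leq N$. Then $\PG(N,q)$ has a $t$-fold strong blocking set which is a union of at most
\[
m=\left\lceil\frac{t(N-t+2)}{\log_q(1/\beta)}\right\rceil
\]
subspaces of dimension $N-t+1$.
\end{theorem}

\begin{proof}
Put $s=N-t+2\geq2$. We have to meet every set $\Sigma\setminus\Lambda$, where
\[
\Sigma=\{f_1=\dots=f_{s-1}=0\},\qquad\Lambda=\{f_1=\dots=f_s=0\}
\]
for some independent linear forms $f_1,\ldots,f_s$. The number of $s$-tuples of forms defining a given pair $(\Sigma,\Lambda)$ is
\[
(q^s-q^{s-1})\prod_{i=0}^{s-2}(q^{s-1}-q^i)=q^{s(s-1)}(q-1)\prod_{i=1}^{s-1}(1-q^{-i})>q^{s(s-1)},
\]
since the last product exceeds $1-\sum_{i\geq1}3^{-i}=1/2$. Hence there are fewer than $q^{s(N+1)-s(s-1)}=q^{st}$ pairs.

Fix a pair, and choose $a_1,\ldots,a_s\in\F_q^{N+1}$ independently and uniformly. As before, the vectors $u_j=(f_j(a_1),\ldots,f_j(a_s))$, $1\leq j\leq s$, are independent uniform random vectors of $\F_q^s$, and $\angbra{a_1,\ldots,a_s}$ avoids $\Sigma\setminus\Lambda$ if and only if $u_s$ lies in the linear span $U$ of $u_1,\ldots,u_{s-1}$. We always have $|U|\leq q^{s-1}$. Moreover, $|U|\leq q^{s-2}$ with probability at least $q^{-2}$: either $u_1,\ldots,u_{s-2}$ are already linearly dependent, or $u_{s-1}$ falls into their span with probability $q^{-2}$. So $u_s\in U$ with probability at most
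\[
(1-q^{-2})q^{-1}+q^{-2}q^{-2}=\beta.
\]
As $q^{st}\beta^m\leq1$, the union of $m$ independent such subspaces meets every $\Sigma\setminus\Lambda$ with positive probability. Extend each of them to dimension $s-1=N-t+1$.
\end{proof}

The passage to saturating sets is provided by the following result.

\begin{theorem}[Davydov, Giulietti, Marcugini, Pambianco \cite{DGMP}, Theorem 3.2]
If $\PG(N,q)$ is embedded in $\PG(N,q^{\varrho+1})$ as a subgeometry, then its $(\varrho+1)$-fold strong blocking sets are $\varrho$-saturating in $\PG(N,q^{\varrho+1})$.
\end{theorem}

Taking $t=\varrho+1$ in Theorem \ref{multifold}, we arrive at the bound below.

\begin{cor}
If $q>2$ and $1\leq\varrho\leq N-1$, then
\[
s_{q^{\varrho+1}}(N,\varrho)\leq\left\lceil\frac{(\varrho+1)(N-\varrho+1)}{\log_q(1/\beta)}\right\rceil\frac{q^{N-\varrho+1}-1}{q-1}.
\]
\end{cor}

Reading the points as the columns of a parity check matrix, we get the same bound for the shortest linear code over $\F_{q^{\varrho+1}}$ of codimension $N+1$ and covering radius $\varrho+1$. For fixed $N$ and $\varrho$ and large $q$, the bounds in \cite[Section 6]{HN} remain stronger than this corollary.

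\end{document}
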